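\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\per}{\mathrm{per}}

\begin{document}

\title[Excited states for Hartree equations]{Excited states for Hartree
equations with periodic potentials and nonsymmetric wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the classical and the pseudo-relativistic Hartree equation
\[
(-\Delta+m^2)^s u+Vu=(K*u^2)u\quad\text{in $\R^N$},\qquad s\in\{1,\tfrac12\},
\]
where $K$ is an attractive long range kernel, such as the Coulomb kernel. The
potential $V$ is periodic, or periodic minus a slowly decaying well, and zero
may lie in a spectral gap. We prove that every symmetric minimax level is a
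critical value. In particular, there are solutions of arbitrarily large energy.
We assume neither that solutions are isolated, nor that the well is symmetric or
differentiable. The Palais--Smale condition, which fails, is replaced by a
one-sided {\L}ojasiewicz inequality valid near every energy level.
\end{abstract}

\maketitle

\section{Introduction}

Standing waves of a system of bosons with an attractive pair interaction $-K$,
placed in an external field, are described in the mean field approximation by
\begin{equation}\label{eq:main}
Au+Vu=(K*u^2)u,\qquad u\in H^s(\R^N),\qquad A=(-\Delta+m^2)^s .
\end{equation}
Here $m>0$, the function $u$ is real, and the frequency is included in $V$. For
$N=3$ and $K(x)=1/|x|$, the case $s=1$ is the Choquard--Pekar equation of
polaron theory, and $s=1/2$ is the pseudo-relativistic equation for boson stars.

For the Choquard--Pekar equation with constant $V$, Lieb \cite{Lieb} found the
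ground state and Lions \cite{Lions} obtained infinitely many radial solutions.
Melgaard and Zongo \cite{MZ} constructed radial excited states for $s=1/2$.
These multiplicity results use the compactness provided by radial symmetry.

For $s=1$ and periodic $V$ with zero in a spectral gap, a nontrivial solution
was found by Buffoni, Jeanjean and Stuart \cite{BJS}. Ackermann \cite{A04}
proved that there are infinitely many solutions modulo translations (see also
\cite{QRT,LRT}). As in the work of Coti Zelati and Rabinowitz \cite{CZR} on
local equations, the proof assumes that there are finitely many and reaches a
contradiction. It does not say whether the energies are unbounded, or whether
the higher minimax levels are critical. Multibump solutions of large energy
exist if a suitable solution is isolated \cite{A06}, a condition which is hard
to verify for a given $V$. For multibump solutions with prescribed mass we refer
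to \cite{Norm}.

When $V$ has a limit at infinity, positive and sign changing solutions have been
obtained under symmetry assumptions in \cite{CCS,CS}. Without symmetry, the
results known to us give one solution. Maia, Pellacci and Schiera \cite{MPS}
treat $s=1$. For $s=1/2$, Cingolani and Secchi \cite{CiSe} obtain a ground state
in a potential well, and Bieganowski and Secchi \cite{BS} consider decaying
perturbations of periodic potentials. For the local equation
$-\Delta u+Vu=|u|^{p-2}u$, Cerami, Devillanova and Solimini \cite{CDS} found
infinitely many solutions in a nonsymmetric well. They require that at infinity
the radial derivative of $V$ be positive, decay slowly, and dominate the
tangential derivatives.

In this paper we answer two questions about \eqref{eq:main} which, to our
knowledge, were open even for the Choquard--Pekar equation. Does every periodic
potential admit solutions of arbitrarily large energy? Does a slowly decaying
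well admit infinitely many solutions, with no condition on its symmetry or its
derivatives?

We call a function $\omega$ on $\R^N$ \emph{slowly decaying} if it tends to zero
at infinity and, for some $R_0>0$, it is positive on $\{|x|\ge R_0\}$ and for
every $\mu\in(0,1)$ there is $C_\mu$ with
\begin{equation}\label{eq:slow}
\omega(x)\le C_\mu\, e^{\mu|x-y|}\,\omega(y)^{1-\mu}
\qquad\text{for all $|x|,|y|\ge R_0$}.
\end{equation}
This holds if $\omega(x)=|x|^{-a+o(1)}$, or if
$\omega(x)=e^{-(a+o(1))|x|^\beta}$, with $a>0$ and $0<\beta<1$. Thus $\omega$
may be discontinuous and may oscillate by unbounded factors.

We take $N\ge1$, $s\in\{1,1/2\}$, and assume:
\begin{itemize}
\item[(V1)] $V=V_\per-W$, where $V_\per,W\in L^\infty(\R^N)$, $V_\per$ is
$\Z^N$-periodic, and $W$ is either identically zero or slowly decaying.
\item[(V2)] $0\notin\sigma(A+V_\per)\cup\sigma(A+V)$.
\item[(K)] $K$ is even, positive and slowly decaying, and
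$K\in L^r_{\rm loc}(\R^N)$ for some finite $r>\max\{1,N/(4s)\}$. Moreover
$\iint K(x-y)f(x)f(y)\,dx\,dy\ge0$ for all $f\in C_c^\infty(\R^N)$.
\end{itemize}
The potential $V_\per$ may be constant, and $W$ may change sign on a bounded
set. Assumption (K) holds for $K(x)=|x|^{-\beta}$ with $0<\beta<\min\{N,4s\}$,
and so for the Coulomb kernel in $\R^3$ with either value of $s$.

Weak solutions of \eqref{eq:main} are the critical points of
\[
\mathcal E(u)=\frac12\langle (A+V)u,u\rangle-\frac14\int_{\R^N}(K*u^2)u^2 .
\]
Give $H^s(\R^N)$ the scalar product $\langle Au,v\rangle$. Let $X$ and $Y$ be
the positive and negative spectral subspaces of the bounded operator
representing the quadratic part of $\mathcal E$. Put
\begin{equation}\label{eq:levels}
F(v)=\max_{z\in Y}\mathcal E(v+z)\quad(v\in X),\qquad
c_j=\inf_{g\in\Gamma_j}\max_{\xi\in B^j}F(g(\xi)).
\end{equation}
Here $B^j$ is the closed unit ball of $\R^j$, and $\Gamma_j$ is the set of odd
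continuous maps $g\colon B^j\to X$ with $F\circ g<0$ on $\partial B^j$. If $A+V$
is positive, then $F=\mathcal E$ and the $c_j$ are symmetric mountain pass
levels. We can now state our theorem.

\begin{theorem}\label{th:main}
Assume {\rm(V1)}, {\rm(V2)} and {\rm(K)}. Then $0<c_1\le c_2\le\dots<\infty$ and
$c_j\to\infty$. For every $j\ge1$, equation \eqref{eq:main} has a solution $u_j$
with $\mathcal E(u_j)=c_j$.
\end{theorem}

The Palais--Smale condition fails, since solutions of the periodic problem can
be sent to infinity. We use instead the following inequality, in which $u$ is
not required to be close to a critical point or to any compact set.

\begin{theorem}\label{th:loj}
Assume {\rm(V1)}, {\rm(V2)} and {\rm(K)}. For every $c\in\R$ there are
$\sigma>0$ and $\theta\in(0,1)$ such that
\[
c<\mathcal E(u)<c+\sigma\quad\Longrightarrow\quad
\|\nabla\mathcal E(u)\|\ge(\mathcal E(u)-c)^\theta .
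\]
\end{theorem}

To prove it, we cut a Palais--Smale sequence into exponentially localized
pieces. If their interaction with each other and with the well has size
$\varepsilon$, it lowers the energy by about $\varepsilon$, whatever the signs
of the pieces. It also deforms the pieces, which may be close to degenerate
solutions. By analyticity this deformation costs only $o(\varepsilon)$.
Theorem~\ref{th:loj} implies that gradient lines starting slightly above the
level $c$ reach it with finite length, so that nothing is lost at infinity.

Several ideas come from earlier work. Attraction between distant pieces was used
in minimax theory by Taubes \cite{Taubes}, and for the least energy nodal
solution of the autonomous Choquard equation by Ghimenti and Van Schaftingen
\cite{GVS}. The gradient inequality near one critical point and the finite
length argument are due to {\L}ojasiewicz \cite{Loj} and Simon \cite{Simon}.
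{\L}ojasiewicz inequalities near noncompact configurations were proved for
bubbling problems by Malchiodi, Rupflin and Sharp \cite{MRS}.

\section{The variational framework}

For $s=1/2$ we make the problem local by the half-space extension \cite{CaSi},
in the form used for pseudo-relativistic equations in \cite{CN,CiSe}. We let
$\Omega=\R^N\times(0,\infty)$ and denote by $\gamma$ the trace on
$\R^N\times\{0\}$. For $s=1$ we let $\Omega=\R^N$ and $\gamma=\mathrm{id}$. In
both cases $H=H^1(\Omega)$, with scalar product and norm
\[
(u,v)=\int_\Omega(\nabla u\cdot\nabla v+m^2uv),\qquad\|u\|=(u,u)^{1/2}.
\]
The map $\gamma$ is an isometry of $H_1=(\ker\gamma)^\perp$ onto $H^s(\R^N)$.
For $s=1/2$ its inverse is $f\mapsto e^{-tA}f$. In expressions on $\R^N$ we
write $u$ for $\gamma u$. Cut-off functions and weights depend only on
$x\in\R^N$, and $\tau_yu=u(\cdot+y)$ is a translation in $x$.

Define $D(f,g)=\iint K(x-x')f(x')g(x)\,dx\,dx'$ and
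\[
(Lu,v)=(u,v)+\int_{\R^N}Vuv,\qquad\Psi(u)=\frac14D(u^2,u^2),\qquad
J(u)=\frac12(Lu,u)-\Psi(u).
\]
Define $L_\per$ and $J_\per$ in the same way from $V_\per$. The operator $L$ is
the identity on $\ker\gamma$ and represents the form of $A+V$ on $H_1$. By (V2),
$L$ and $L_\per$ are therefore invertible. On $H_1$ we have
$J=\mathcal E\circ\gamma$, and $\nabla J$ maps $H_1$ into $H_1$. So it suffices
to work with $J$.

Let $q=2r/(2r-1)$. By (K) we have $2q>2$, and $2q<2N/(N-2s)$ if $N>2s$. For
$z\in\Z^N$ set $Q_z=z+(0,1)^N$ and
\[
a_z(u)=\|\gamma u\|_{L^{2q}(Q_z)},\qquad[u]^2=\sum_za_z(u)^2,\qquad
k(z)=\|K\|_{L^r(z+(-1,1)^N)}.
\]
By the Sobolev and trace theorems on unit cubes, $[u]\le C\|u\|$, and
$a_z(u_n)\to0$ for each $z$ if $u_n\rightharpoonup0$. The sequence $k$ is
bounded and tends to zero at infinity. Since $1/r+2/q=2$, Young's inequality on
each pair of cubes gives
\begin{equation}\label{eq:young}
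D(|u_1u_2|,|u_3u_4|)\le\sum_{z,z'}k(z-z')a_{z'}(u_1)a_{z'}(u_2)a_z(u_3)a_z(u_4)
\le C\prod_{i=1}^4[u_i].
\end{equation}
Thus $J$ is a continuous polynomial on $H$, hence real analytic, and
\begin{equation}\label{eq:lip}
\|\nabla\Psi(u)-\nabla\Psi(v)\|\le C([u]+[v])^2[u-v].
\end{equation}
If $P_z(u)=\sum_{z'}k(z-z')a_{z'}(u)^2$, then for every $\ell>0$
\begin{gather}
\int_{Q_z}(K*u^2)|\varphi\psi|\le P_z(u)\,a_z(\varphi)a_z(\psi),\label{eq:P1}\\
P_z(u)\le C_\ell\max_{|z'-z|\le\ell}a_{z'}(u)^2+[u]^2\sup_{|z'|>\ell}k(z').
\label{eq:P2}
\end{gather}

\begin{lemma}\label{lem:psi}
\begin{itemize}
\item[(i)] $\Psi$ is convex, $\|\nabla\Psi(u)\|\le C\Psi(u)^{3/4}$, and
$\Psi(u)>0$ unless $\gamma u=0$.
\item[(ii)] If $u_n\rightharpoonup u$, then
$\nabla\Psi(u_n)\rightharpoonup\nabla\Psi(u)$.
\item[(iii)] The Hessian $\Psi''(u)$ is compact for every $u\in H$.
\end{itemize}
\end{lemma}

\begin{proof}
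We have
\[
(\nabla\Psi(u),\varphi)=D(u^2,u\varphi),\qquad
\Psi''(u)(\varphi,\psi)=D(u^2,\varphi\psi)+2D(u\varphi,u\psi).
\]
By (K) and density, $D$ is positive semidefinite on functions $f$ with
$\sum_z\|f\|_{L^q(Q_z)}<\infty$. Since also $K>0$, convexity and positivity
follow. Two applications of the Cauchy--Schwarz inequality give
\[
|D(u^2,u\varphi)|\le D(u^2,u^2)^{1/2}D(u^2,\varphi^2)^{1/2}
\le D(u^2,u^2)^{3/4}D(\varphi^2,\varphi^2)^{1/4},
\]
which completes (i).

For (ii) it suffices to test with $\varphi$ vanishing for large $|x|$. The cubes
$Q_{z'}$ with $|z'|$ large then contribute uniformly little to
$D(u_n^2,u_n\varphi)$, since $k\to0$. On the remaining finitely many pairs of
cubes we use convergence in $L^{2q}$.

For (iii), let $\varphi_n\rightharpoonup0$ and $\|\psi\|\le1$. Then
\[
|\Psi''(u)(\varphi_n,\psi)|\le C\Big(\sum_zP_z(u)^2a_z(\varphi_n)^2\Big)^{1/2}
+C[u]\sum_za_z(u)a_z(\varphi_n).
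\]
Both sums tend to zero, because $(a_z(\varphi_n))_z\rightharpoonup0$ in $\ell^2$
and $P_z(u)\to0$ as $|z|\to\infty$ by \eqref{eq:P2}.
\end{proof}

We recall the {\L}ojasiewicz--Simon inequality in its Hilbert space form.

\begin{proposition}[\cite{Simon}, {\cite[Theorem 1]{FM}}]\label{prop:LS}
Let $G$ be a real analytic functional on a Hilbert space, and let $U$ be a
critical point at which the Hessian is a Fredholm operator of index zero. Then
there are $C>0$ and $\kappa\in(0,1]$ such that, for all $u$ near $U$,
\[
|G(u)-G(U)|\le C\|\nabla G(u)\|^{1+\kappa}.
\]
\end{proposition}

By Lemma~\ref{lem:psi}(iii), this applies at every critical point of $J$ and of
$J_\per$. The next lemma is a version of the Combes--Thomas estimate \cite{CT}.
We write $\lambda=1/\|L^{-1}\|$, and fix $\delta>0$ with
$2\delta/m+\delta^2/m^2\le\lambda/4$.

\begin{lemma}\label{lem:CT}
Let $b$ be a measurable function with
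$\int_{\R^N}|b\varphi\psi|\le\frac\lambda2\|\varphi\|\|\psi\|$ on $H$, and define
$(M\varphi,\psi)=(L\varphi,\psi)-\int_{\R^N}b\varphi\psi$. Then $M$ is
invertible and $\|M^{-1}\|\le2/\lambda$. Let moreover $\rho\ge0$ be
$1$-Lipschitz on $\R^N$, and let $w\in H$ satisfy
\[
|(Mw,e^{\delta\min\{\rho,T\}}\psi)|\le C_1\|\psi\|
\qquad\text{for all $T>0$ and $\psi\in H$}.
\]
Then $e^{\delta\rho}w\in H$ and $\|e^{\delta\rho}w\|\le4C_1/\lambda$.
\end{lemma}

\begin{proof}
The first claim holds because $\|M-L\|\le\lambda/2$. Put
$\phi=\delta\min\{\rho,T\}$ and $g=e^\phi w$. Then
\[
(Mw,e^\phi\psi)=(Mg,\psi)+\int_\Omega\big((\psi\nabla g-g\nabla\psi)\cdot\nabla\phi
-|\nabla\phi|^2g\psi\big),
\]
and the integral is at most $\frac\lambda4\|g\|\|\psi\|$ in absolute value.
Hence $\frac\lambda2\|g\|\le\|Mg\|\le C_1+\frac\lambda4\|g\|$. Now let
$T\to\infty$ and use weak compactness.
\end{proof}

Finally we record two lower bounds for a slowly decaying $\omega$. Fixing $x$ in
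\eqref{eq:slow} and taking $\mu$ small, we find that for every $\alpha>0$
\begin{equation}\label{eq:low1}
\omega(y)\ge C_\alpha^{-1}e^{-\alpha|y|}\qquad\text{for $|y|\ge R_0$}.
\end{equation}
Exchanging $x$ and $y$, we get
\begin{equation}\label{eq:low2}
\omega(x)\ge C_{\mu,\ell}^{-1}\,\omega(y)^{1/(1-\mu)}
\qquad\text{for $|x|,|y|\ge R_0$, $|x-y|\le\ell$}.
\end{equation}
Since $W$ is bounded, \eqref{eq:slow} and \eqref{eq:low1} also give
\begin{equation}\label{eq:Wup}
|W(x)|\le C_\mu e^{\mu|x-y|}W(y)^{1-\mu}
\qquad\text{for a.e.\ $x\in\R^N$ and all $|y|\ge R_0$}.
\end{equation}
We use the same $R_0$ for $K$ and $W$.

\section{Palais--Smale sequences}

In this section $(u_n)\subset H$ satisfies
\begin{equation}\label{eq:PS}
J(u_n)\to c,\qquad\eta_n:=\|\nabla J(u_n)\|\to0.
\end{equation}
We first locate the pieces of $u_n$ by the usual concentration-compactness
procedure.

\begin{lemma}\label{lem:centres}
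The sequence $(u_n)$ is bounded. Along a subsequence, there are an integer
$\nu\ge0$ and points $y_n^1,\dots,y_n^\nu\in\Z^N$ with the following properties.
\begin{itemize}
\item[(a)] $|y_n^i-y_n^j|\to\infty$ for $i\ne j$. For each $i$, either $y_n^i=0$
for all $n$, and we set $J_i=J$, or $|y_n^i|\to\infty$, and we set $J_i=J_\per$.
\item[(b)] $\tau_{y_n^i}u_n\rightharpoonup U_i$, where $U_i$ is a critical point
of $J_i$ and $\gamma U_i\ne0$.
\item[(c)] With $\rho_n(x)=\min_i|x-y_n^i|$, and $\rho_n=\infty$ if $\nu=0$,
\[
\lim_{R\to\infty}\ \limsup_{n\to\infty}\ \sup\{a_z(u_n):\rho_n(z)>R\}=0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $\Psi(u_n)=J(u_n)-\frac12(\nabla J(u_n),u_n)\le C(1+\|u_n\|)$. By
Lemma~\ref{lem:psi}(i),
\[
\lambda\|u_n\|\le\|Lu_n\|\le\eta_n+C(1+\|u_n\|)^{3/4},
\]
so $(u_n)$ is bounded. By \eqref{eq:lip}, a critical point $U\ne0$ of $J$ or
$J_\per$ satisfies $\|U\|\le C[U]^2\|U\|$. Hence $[U]\ge\alpha_0$ for a fixed
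$\alpha_0>0$.

Start with $\nu=0$. Suppose that we have $\nu$ sequences satisfying (a) and (b),
and that (c) fails. Along a subsequence there are $z_n\in\Z^N$ with
$\rho_n(z_n)\to\infty$ and $\inf_na_{z_n}(u_n)>0$. We may assume either that
$z_n$ is constant, and we put $y_n^{\nu+1}=0$, or that $|z_n|\to\infty$, and we
put $y_n^{\nu+1}=z_n$. Then (a) persists. A subsequence of
$\tau_{y_n^{\nu+1}}u_n$ has a weak limit $U_{\nu+1}$, whose trace is nonzero by
local compactness. It is a critical point of $J_{\nu+1}$, by
Lemma~\ref{lem:psi}(ii) and because $W$ vanishes at infinity.

By (a) and (b), $\nu\alpha_0^2\le\sum_i[U_i]^2\le\liminf_n[u_n]^2$. So the
procedure stops after finitely many steps.
\end{proof}

We next show that the pieces decay exponentially, up to an error which is linear
in $\eta_n$.

\begin{lemma}\label{lem:decay}
Along this subsequence, for $n$ large there is $w_n\in H$ with
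$\|u_n-w_n\|\le C\eta_n$, such that $w_n=0$ if $\nu=0$, and
$\|e^{\delta\rho_n}w_n\|\le C$ if $\nu\ge1$.
\end{lemma}

\begin{proof}
Let $G_n$ be the union of the cubes $Q_z$ with $\rho_n(z)>R$, and let
$b_n=(K*u_n^2)\mathbf 1_{G_n}$. By \eqref{eq:P2} and (c), we can make
$\sup\{P_z(u_n):\rho_n(z)>R\}$ as small as we wish by taking first $\ell$, then
$R$, then $n$ large. By \eqref{eq:P1}, we can thus fix $R$ so that $b_n$
satisfies the hypothesis of Lemma~\ref{lem:CT} for large $n$. For the
corresponding operator $M_n$ we have
\[
M_nu_n=\nabla J(u_n)+f_n,\qquad
(f_n,\psi)=\int_{\R^N\setminus G_n}(K*u_n^2)u_n\psi .
\]
Put $w_n=M_n^{-1}f_n$. Then $\|u_n-w_n\|\le2\eta_n/\lambda$. If $\nu=0$, then
$f_n=0$. Otherwise $\rho_n\le R+\sqrt N$ a.e.\ outside $G_n$, and
\eqref{eq:young} gives
$|(f_n,e^{\delta\min\{\rho_n,T\}}\psi)|\le C\|\psi\|$ uniformly in $n$ and $T$.
Lemma~\ref{lem:CT} applies.
\end{proof}

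\section{The one-sided gradient inequality}

\begin{proposition}\label{prop:key}
If $(u_n)$ satisfies \eqref{eq:PS}, there are $C,\kappa>0$ such that, along a
subsequence,
\[
J(u_n)-c\le C\eta_n^{1+\kappa}.
\]
\end{proposition}

\begin{proof}
We use the subsequence and the notation of Lemmas~\ref{lem:centres}
and~\ref{lem:decay}. Throughout, $n$ is large and constants do not depend on
$n$. If $\nu=0$, then $\|u_n\|\le C\eta_n$, so $|J(u_n)|\le C\eta_n^2$ and $c=0$.
Assume therefore that $\nu\ge1$.

Choose $\kappa\in(0,1]$ such that Proposition~\ref{prop:LS} holds with this
exponent for each $J_i$ at $U_i$. Then fix $\mu\in(0,1)$ with
\begin{equation}\label{eq:mu}
\mu\le\delta,\qquad(1-\mu)(1+\kappa)>\frac1{1-\mu}.
\end{equation}
Let $E$ be the set of indices $i$ with $|y_n^i|\to\infty$. Let $\varepsilon_n$
be the largest of the numbers
\[
0,\qquad K(y_n^i-y_n^j)\quad(i\ne j),\qquad W(y_n^i)\quad(i\in E).
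\]
Note that $\varepsilon_n\to0$.

\smallskip\noindent\emph{Step 1: separation of the pieces.}
If $\nu=1$, put $v_n^1=w_n$ and $\zeta_n^1=1$. If $\nu\ge2$, let
$d_n=\min_{i\ne j}|y_n^i-y_n^j|$. Fix $\chi\in C_c^\infty(\{|x|<1/4\})$ equal to
$1$ for $|x|\le1/5$, and $\zeta\in C_c^\infty(\{|x|<1/2\})$ equal to $1$ for
$|x|\le1/4$. Put
\[
v_n^i=\chi\Big(\frac{x-y_n^i}{d_n}\Big)w_n,\qquad
\zeta_n^i=\zeta\Big(\frac{x-y_n^i}{d_n}\Big).
\]
In both cases let $v_n=\sum_iv_n^i$. Since $\rho_n(x)=|x-y_n^i|$ on the support
of $v_n^i$, Lemma~\ref{lem:decay} gives
\begin{equation}\label{eq:weight}
\|e^{\delta|x-y_n^i|}v_n^i\|\le C.
\end{equation}
For $\nu\ge2$ it also gives $\|w_n-v_n\|\le Ce^{-\delta d_n/5}$, which is at
most $C\varepsilon_n$ by \eqref{eq:low1} for $K$. Hence
$\|u_n-v_n\|\le C(\eta_n+\varepsilon_n)$. As $\nabla J$ is Lipschitz on bounded
sets,
\begin{equation}\label{eq:uv}
\|\nabla J(v_n)\|\le C(\eta_n+\varepsilon_n),\qquad
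|J(u_n)-J(v_n)|\le C(\eta_n+\varepsilon_n)^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: each piece is almost critical.}
Let $i\ne j$, and let $x$ and $x'$ lie in the supports of $\gamma v_n^i$ and
$\gamma v_n^j$. Then $|x-x'|\ge d_n/2\ge R_0$, and \eqref{eq:slow} gives
\[
K(x-x')\le C\varepsilon_n^{1-\mu}e^{\mu|x-y_n^i|}e^{\mu|x'-y_n^j|}.
\]
From this, \eqref{eq:Wup} and \eqref{eq:weight} we obtain
\begin{equation}\label{eq:err}
\begin{aligned}
\|(K*(v_n^j)^2)\,v_n^i\|_{L^2(\R^N)}&\le C\varepsilon_n^{1-\mu}&&(i\ne j),\\
\|Wv_n^i\|_{L^2(\R^N)}&\le C\varepsilon_n^{1-\mu}&&(i\in E).
\end{aligned}
\end{equation}
The pieces have disjoint supports and the form $(Lu,v)$ is local. Therefore, for
$\varphi\in H$,
\[
(\nabla J(v_n),\zeta_n^i\varphi)=(\nabla J_i(v_n^i),\varphi)
-\mathbf 1_{E}(i)\int_{\R^N}Wv_n^i\varphi
-\sum_{j\ne i}\int_{\R^N}(K*(v_n^j)^2)v_n^i\varphi .
\]
Since $\|\zeta_n^i\varphi\|\le C\|\varphi\|$, it follows from \eqref{eq:uv} and
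\eqref{eq:err} that
\begin{equation}\label{eq:grad}
\|\nabla J_i(v_n^i)\|\le C(\eta_n+\varepsilon_n^{1-\mu}).
\end{equation}

\smallskip\noindent\emph{Step 3: the energy of each piece.}
Put $\tilde v_n^i=\tau_{y_n^i}v_n^i$, and note that $J_i$ is invariant under
this translation. By Lemma~\ref{lem:centres}(b) and $\|u_n-w_n\|\to0$, we have
$\tilde v_n^i\rightharpoonup U_i$. Local compactness and the uniform decay
\eqref{eq:weight} give $[\tilde v_n^i-U_i]\to0$. Let $L_i\in\{L,L_\per\}$ be the
operator belonging to $J_i$. By \eqref{eq:lip} and \eqref{eq:grad},
\[
L_i\tilde v_n^i=\nabla J_i(\tilde v_n^i)+\nabla\Psi(\tilde v_n^i)
\longrightarrow\nabla\Psi(U_i)=L_iU_i .
\]
So $\tilde v_n^i\to U_i$ strongly in $H$. Proposition~\ref{prop:LS} now yields
\begin{equation}\label{eq:piece}
|J_i(v_n^i)-J_i(U_i)|\le C(\eta_n+\varepsilon_n^{1-\mu})^{1+\kappa}.
\end{equation}

\smallskip\noindent\emph{Step 4: the interaction.}
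We have exactly $J(v_n)=\sum_iJ_i(v_n^i)-I_n$, where
\[
I_n=\frac12\sum_{i<j}D\big((v_n^i)^2,(v_n^j)^2\big)
+\frac12\sum_{i\in E}\int_{\R^N}W(v_n^i)^2 .
\]
By \eqref{eq:err}, $I_n\to0$. Together with \eqref{eq:uv} and \eqref{eq:piece},
this shows that $c=\sum_iJ_i(U_i)$.

Fix $\ell$ with $\int_{|x|<\ell}U_i^2>0$ for all $i$. Then
$\int_{|x-y_n^i|<\ell}(v_n^i)^2\ge C^{-1}$. Since $K>0$, inequality
\eqref{eq:low2} gives
\[
D\big((v_n^i)^2,(v_n^j)^2\big)\ge C^{-1}K(y_n^i-y_n^j)^{1/(1-\mu)}.
\]
If $W$ is slowly decaying, it is positive for $|x|\ge R_0$. So for $i\in E$, by
\eqref{eq:low2} and \eqref{eq:weight},
\[
\int_{\R^N}W(v_n^i)^2\ge C^{-1}W(y_n^i)^{1/(1-\mu)}-Ce^{-2\delta|y_n^i|}.
\]
By \eqref{eq:low1}, the last term is negligible compared with the preceding one.
In all cases we conclude that $I_n\ge C^{-1}\varepsilon_n^{1/(1-\mu)}$.

Combining this with \eqref{eq:uv} and \eqref{eq:piece}, and using $\kappa\le1$,
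we get
\[
J(u_n)-c\le C\eta_n^{1+\kappa}+C\varepsilon_n^{(1-\mu)(1+\kappa)}
-C^{-1}\varepsilon_n^{1/(1-\mu)}.
\]
By \eqref{eq:mu}, the sum of the last two terms is nonpositive for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:loj}]
If the statement fails, there are $u_n\in H_1$ such that $e_n=J(u_n)-c$
satisfies $0<e_n<1/n$ and $\|\nabla J(u_n)\|<e_n^{1-1/n}$ for $n\ge2$. Then
\eqref{eq:PS} holds. By Proposition~\ref{prop:key},
$e_n\le Ce_n^{(1+\kappa)(1-1/n)}$ along a subsequence. This is impossible, since
$e_n\to0$ and the exponent tends to $1+\kappa$.
\end{proof}

\section{Minimax geometry}

We identify $H^s(\R^N)$ with $H_1=X\oplus Y$. Then $(Lv,v)\ge\lambda\|v\|^2$ on
$X$ and $(Lz,z)\le-\lambda\|z\|^2$ on $Y$. The space $X$ has infinite dimension,
because $A+V$ is not bounded above. We remove the variable in $Y$ by concavity,
as in \cite{BJS}.

\begin{lemma}\label{lem:red}
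For $v\in X$, the maximum defining $F(v)$ is attained at a unique point $z(v)$.
The functional $F$ is smooth and even, $F\ge J$ on $X$, and
\begin{equation}\label{eq:red}
\nabla F(v)=\nabla J(v+z(v)).
\end{equation}
On each finite dimensional subspace of $X$, we have $F<0$ outside a ball.
\end{lemma}

\begin{proof}
As $\Psi$ is convex, the Hessian of $z\mapsto J(v+z)$ on $Y$ is at most
$-\lambda$. So there is a unique maximizer $z(v)$. It is odd in $v$ by
uniqueness, and smooth by the implicit function theorem. The vector
$\nabla J(v+z(v))$ lies in $H_1$ and is orthogonal to $Y$, which gives
\eqref{eq:red}. Taking $z=0$ gives $F\ge J$.

Suppose that $F(v_n)\ge0$ and $\|v_n\|\to\infty$ in a finite dimensional
subspace. With $u_n=v_n+z(v_n)$ we have
\[
\frac\lambda2\|z(v_n)\|^2+\Psi(u_n)\le\frac12\|L\|\,\|v_n\|^2 .
\]
Thus a subsequence of $u_n/\|v_n\|$ converges weakly to some $u\in H_1$ whose
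component in $X$ has norm one. Moreover $\Psi(u_n/\|v_n\|)\to0$. By weak lower
semicontinuity $\Psi(u)=0$, contradicting Lemma~\ref{lem:psi}(i).
\end{proof}

\begin{lemma}\label{lem:levels}
We have $0<c_1\le c_2\le\dots<\infty$ and $c_j\to\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:red}, $\Gamma_j$ contains a linear map, so $c_j<\infty$.
Restriction from $B^{j+1}$ to $B^j$ gives $c_j\le c_{j+1}$.

Put $\Theta(v)=\Psi(v)/\|v\|^2$ and $\Theta(0)=0$. This function is continuous
and even, $\Theta(v)\le C\|v\|^2$, and $F(v)\ge(\lambda/2-\Theta(v))\|v\|^2$. If
$g\in\Gamma_j$, then $\Theta\circ g>\lambda/2$ on $\partial B^j$. So
\[
O=\{\xi\in B^j:\Theta(g(\xi))<\lambda/4\}
\]
is a bounded symmetric open neighbourhood of $0$ in $\R^j$. For
$v\in g(\partial O)$ we have $\Theta(v)=\lambda/4$, and therefore
\[
F(v)\ge\frac\lambda4\|v\|^2=\Psi(v)\ge\beta_0,
\]
where $\beta_0>0$ does not depend on $j$ or $g$. Hence $c_1\ge\beta_0$. Also, if
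$\max F\circ g\le b$, then $g(\partial O)$ lies in
\[
S_b=\{v\in X:\|v\|^2\le4b/\lambda,\ \Psi(v)\ge\beta_0\}.
\]

We construct an odd continuous map $G\colon S_b\to\R^p\setminus\{0\}$, with $p$
depending only on $b$. By \eqref{eq:P1}, $4\Psi(v)\le[v]^2\sup_zP_z(v)$. So by
\eqref{eq:P2} there is $\alpha>0$ with $\max_za_z(v)\ge\alpha$ on $S_b$. The set
\[
\{\gamma(\tau_zv)|_{Q_0}:v\in S_b,\ z\in\Z^N,\ a_z(v)\ge\alpha\}
\]
has compact closure in $L^{2q}(Q_0)$, and this closure does not contain $0$. Let
$(e_l)_{l\ge1}$ be an orthonormal basis of $L^2(\R^N)$ made of the integer
translates of an orthonormal basis of $L^2(Q_0)$. Write
$\hat v_l=\int_{\R^N}ve_l$. By compactness there is $t>0$ with
$\max_l|\hat v_l|>t$ for all $v\in S_b$. By Bessel's inequality, there is $p$
such that for each $v\in S_b$ at most $p$ indices satisfy $|\hat v_l|>t$. Define
\[
G(v)=\sum_{l\ge1}\operatorname{sign}(\hat v_l)\,(|\hat v_l|-t)_+\,
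(1,l,\dots,l^{p-1}).
\]
The sum is locally finite, so $G$ is continuous, and it is odd. It does not
vanish on $S_b$, because any $p$ of the vectors $(1,l,\dots,l^{p-1})$ are
linearly independent.

By the Borsuk--Ulam theorem, the odd map
$G\circ g\colon\partial O\to\R^p\setminus\{0\}$ can exist only if $j\le p$. Thus
$c_j\ge b$ for all $j>p$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

In view of Lemma~\ref{lem:levels} and \eqref{eq:red}, it remains to show that
$c=c_j$ is a critical value of $F$. By Theorem~\ref{th:loj} and \eqref{eq:red},
\[
\|\nabla F(v)\|\ge(F(v)-c)^\theta\qquad\text{whenever $c<F(v)<c+\sigma$}.
\]
On this open set consider the flow
\[
\partial_t\phi(t,v)=-\frac{\nabla F(\phi(t,v))}{\|\nabla F(\phi(t,v))\|^2},
\qquad\phi(0,v)=v .
\]
We have $F(\phi(t,v))=F(v)-t$ and
$\|\partial_t\phi(t,v)\|\le(F(v)-c-t)^{-\theta}$. Since $X$ is complete, the
solution exists for $0\le t<F(v)-c$.

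For $0<e<\sigma$ define an odd continuous map $\Pi_e$ on $\{F<c+\sigma\}$ by
\[
\Pi_e(v)=\begin{cases}v&\text{if $F(v)\le c+e$},\\
\phi(F(v)-c-e,v)&\text{if $F(v)>c+e$}.\end{cases}
\]
For $0<e'<e$, the bound on the speed gives
\[
\|\Pi_e(v)-\Pi_{e'}(v)\|\le\int_0^et^{-\theta}\,dt=\frac{e^{1-\theta}}{1-\theta}.
\]
Hence $\Pi_e$ converges uniformly, as $e\to0$, to an odd continuous retraction
$\Pi$ of $\{F<c+\sigma\}$ onto $\{F\le c\}$.

Choose $g\in\Gamma_j$ with $\max F\circ g<c+\sigma$. Since $c>0$, the map
$g_*=\Pi\circ g$ agrees with $g$ on $\partial B^j$. So $g_*\in\Gamma_j$, and
$F\le c$ on the compact set $S=g_*(B^j)$. For small $\tau>0$, Taylor's formula
gives
\[
F(v-\tau\nabla F(v))\le F(v)-\frac\tau2\|\nabla F(v)\|^2
\qquad\text{for all $v\in S$}.
\]
If $S$ contained no critical point at level $c$, then
$g_*-\tau\nabla F\circ g_*$ would be an element of $\Gamma_j$ along which the
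maximum of $F$ is less than $c$. This contradicts \eqref{eq:levels}. Thus some
$v\in S$ satisfies $F(v)=c_j$ and $\nabla F(v)=0$, and $u_j=v+z(v)$ is the
required solution.\qed

\section{Further properties of the solutions}

The estimates above also give information on the whole set of solutions.

\begin{theorem}
Assume {\rm(V1)}, {\rm(V2)} and {\rm(K)}.
\begin{itemize}
\item[(i)] The critical values of $\mathcal E$ form an unbounded well ordered
subset of $[0,\infty)$. In particular they are countable, and every nonempty set
of solutions contains one of least energy.
\item[(ii)] There is $\delta>0$, depending only on $A$ and $V$, such that
$e^{\delta|x|}u\in H^s(\R^N)$ for every solution $u$.
\end{itemize}
\end{theorem}

\begin{proof}
At a critical point $J(u)=\Psi(u)\ge0$. A strictly decreasing sequence of
critical values would converge from above to some $c$, against
Theorem~\ref{th:loj}. Together with Theorem~\ref{th:main}, this proves (i).

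For (ii), apply Lemmas~\ref{lem:centres} and~\ref{lem:decay} to the constant
sequence $u_n=u\ne0$. Here $\eta_n=0$, so $w_n=u$ and $\nu\ge1$. Since
$\tau_yu\rightharpoonup0$ as $|y|\to\infty$, we must have $\nu=1$ and $y_n^1=0$.
\end{proof}

\begin{remark}
The long range of $K$ cannot be dropped from Theorem~\ref{th:main}. If $K$ is
replaced by the Dirac mass, one obtains for instance $-u''+u=u^3$ on $\R$, whose
nontrivial $H^1$ solutions all have the same energy. The sign of $W$ at infinity
also matters. Suppose that $A+V_\per>0$, $W<0$ and $W\to0$. Then
$c_1=\inf_{u\in H_1\setminus\{0\}}\max_{t>0}J(tu)$ has the same value for $J$ and
$J_\per$, by translation, and it is not attained for $J$ because $J>J_\per$ on
$H_1\setminus\{0\}$. Finally, our proof uses that $J$ is analytic, and it does
not cover the nonlinearities $(K*|u|^p)|u|^{p-2}u$ with general $p$.
\end{remark}

\end{document}
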